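\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\ov#1{{\overline{#1}}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\di}{\mathrm{div}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hilbert irreducibility over division groups]
{Hilbert irreducibility over division groups and rational values in Kummer extensions}
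\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma^\di$ be the division group of a finitely generated multiplicative group in a number field $K$. We show that a polynomial $P(T,X)$ satisfying the usual pull-back condition stays irreducible over $K(\gamma)$ at $T=\gamma$, for all but finitely many $\gamma\in\Gamma^\di$. Neither the degree nor the height of $\gamma$ is restricted. The last step of the proof uses the $abc$ inequality over one fixed number field, a proof of which has recently been announced. The result is unconditional when $\Gamma$ is generated by a non-unit, when the monodromy is nilpotent, and for those $\gamma$ whose height is at most a small multiple of the logarithm of their degree. Again using $abc$, we determine exactly the rational functions $f$ such that, for all $K$ and $\Gamma$, only finitely many $\alpha\in K(\Gamma^\di)$ satisfy $f(\alpha)\in\Gamma^\di$. This answers the one-function case of a problem of B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and Sha.
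\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $K$ be a number field, $\Gamma$ a finitely generated subgroup of $K^*$, and $\Gamma^\di$ the group of algebraic numbers having a positive power in $\Gamma$. B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and Sha \cite[Problem 1.7]{BBGMOS} ask when the values of $n$ rational functions are multiplicatively dependent modulo $\Gamma^\di$ at only finitely many points of the field $K(\Gamma^\di)$. They single out the case $n=1$, which concerns the set
\begin{equation}\label{eq:set}
\{\alpha\in K(\Gamma^\di):\ f(\alpha)\in\Gamma^\di\},\qquad f\in K(X).
\end{equation}
This is a question about the equation $f(X)=T$ specialised at the points of $\Gamma^\di$, so it calls for a version of Hilbert's irreducibility theorem.

Two extreme cases are understood. For specialisations in $\Gamma$ itself, irreducibility follows from Siegel's theorem on integral points; see D\`ebes \cite{Deb}, Zannier \cite{Zan} and the recent work of Stoll and Siksek \cite{SS}. For roots of unity it is a theorem of Dvornicich and Zannier \cite{DZ}, based on Loxton's description of cyclotomic integers with small conjugates. For $\Gamma=\{1\}$ and any $n$, see \cite[Theorem 4.2]{OSSZ}. The first method needs a fixed field and the second needs small height. Neither applies to numbers such as $\zeta\,2^{a/N}3^{b/N}$, with $\zeta$ a root of unity, when degree and height both grow. There are partial results on Loxton's theorem \cite{Mel} and on small points \cite{CDPT} in Kummer extensions, but we know of no earlier irreducibility theorem covering $\Gamma^\di$ for an infinite group $\Gamma$.

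There is also a new obstruction. By the Kronecker--Weber theorem, all the numbers $\sqrt{1+2^a}$ with $a\in\Z$ are cyclotomic. So \eqref{eq:set} is infinite for $f=X^2-1$ and $\Gamma=\langle2\rangle$, although it is finite for $\Gamma=\{1\}$.

Here we prove an irreducibility theorem for the whole of $\Gamma^\di$, and we deduce that the Kronecker--Weber theorem accounts for all the exceptions.

\subsection{Notations}

We keep $K$, $\Gamma$ and $\Gamma^\di$ as above. In addition:
\begin{itemize}
\item $\mu$ is the group of all roots of unity, $\mu_n$ its subgroup of order $n$, and $K^c=K(\mu)$.
\item $A^{1/k}=\{x\in\ov K: x^k\in A\}$ for $A\subseteq K^*$.
\item For a place $w$ of a number field $F$, the absolute value $|\cdot|_w$ extends a standard one of $\Q$, and $n_w=[F_w:\Q_w]/[F:\Q]$.
\item $\h(x)=\sum_w n_w\log^+|x|_w$ is the Weil height.
\item For a finite place $v$ of $K$, the valuation $\ord_v$ has image $\Z$, and $\deg v=(\log \Nm v)/[K:\Q]$.
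\item $\varphi$ is Euler's function.
\end{itemize}

By (ABC) we mean the $abc$ conjecture for each fixed number field: \emph{for every number field $K$ and $\varepsilon>0$, every $u\in K\smallsetminus\{0,1\}$ satisfies
$$
\h(u)\le(1+\varepsilon)\sum_v\deg v+O_{K,\varepsilon}(1),
$$
where $v$ runs over the finite places at which $u$ or $u-1$ is not a unit.} No uniformity in $K$ is assumed. A proof was announced by OpenAI in 2026; see \cite[Section 5]{H10}, where this form is quoted. We have not checked that proof, and we state (ABC) as a hypothesis wherever it is used.

\subsection{Main results}

Following \cite{Zan}, we say that $P\in K[T,X]$, of degree $d\ge1$ in $X$, satisfies the \emph{pull-back condition} if $P(T^k,X)$ is irreducible over $\ov K(T)$ for every $k\ge1$. The example $X^2-T$ shows why such a condition is needed. We write $G_P$ for the Galois group of $P(T^{d!},X)$ over $\ov K(T)$.

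\begin{theorem}\label{thm:HIT}
Assume {\rm(ABC)}. If $P\in K[T,X]$ satisfies the pull-back condition, then $P(\gamma,X)$ is irreducible over $K(\gamma)$ for all but finitely many $\gamma\in\Gamma^\di$.
\end{theorem}

Most of the proof does not involve (ABC), and it gives the following unconditional result.

\begin{theorem}\label{thm:uncond}
Let $P\in K[T,X]$ satisfy the pull-back condition. There is a constant $C=C(P,K,\Gamma)$ such that every $\gamma\in\Gamma^\di$ for which $P(\gamma,X)$ is reducible over $K(\gamma)$ satisfies
$$
\log[K(\gamma):K]\le C(1+\h(\gamma)).
$$
There are only finitely many such $\gamma$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Gamma$ is generated by one element which is not an algebraic unit;
\item[(b)] $G_P$ is nilpotent.
\end{itemize}
\end{theorem}

Case (a) covers all the numbers $\zeta\,2^{a/N}$. Case (b) shows, for any $\Gamma$, that $1+\gamma$ is a square in $K(\gamma)$ for only finitely many $\gamma\in\Gamma^\di$. We record two consequences.

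\begin{corollary}\label{cor:big}
Let $P$ satisfy the pull-back condition, and assume {\rm(ABC)}, {\rm(a)} or {\rm(b)}. For all but finitely many $\gamma\in\Gamma^\di$, the Galois group of $P(\gamma,X)$ over $K(\Gamma^\di)$ contains the commutator subgroup of $G_P$, as a permutation group. In particular, if that subgroup is transitive, then $P(\gamma,X)$ is irreducible over $K(\Gamma^\di)$.
\end{corollary}

\begin{corollary}\label{cor:Capelli}
Assume {\rm(ABC)} or {\rm(a)}, and let $f\in K[X]$ not be a proper power in $\ov K[X]$. There are only finitely many pairs $(N,a)$, with $N\ge1$ and $a\in\Gamma$, such that $X^N-a$ is irreducible over $K$ and $f(X)^N-a$ is not.
\end{corollary}

We now return to the set \eqref{eq:set}. Call a non-constant $f\in\ov\Q(X)$ \emph{exceptional} if some equation
$$
f(X)=\vartheta(t)^k
$$
has a solution $X$ in the compositum of $\ov\Q$ and an abelian extension of $\Q(t)$. Here $k\ge1$, and $\vartheta\in\ov\Q(t)$ is a linear fractional function whose zero and pole form a set stable under $\Gal(\ov\Q/\Q)$. Powers of linear fractional functions are exceptional, and so are quadratic polynomials.

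\begin{theorem}\label{thm:class}
Assume {\rm(ABC)}, and let $f\in\ov\Q(X)$ be non-constant. The set \eqref{eq:set} is finite for every number field $K$ with $f\in K(X)$ and every finitely generated $\Gamma\subseteq K^*$ if and only if $f$ is not exceptional.
\end{theorem}

The next criterion is easy to check. It applies, for instance, to $X^2(X-1)$ and to a general rational function of degree at least $3$.

\begin{corollary}\label{cor:fibre}
Suppose that $f\in K(X)$ is not a proper power in $\ov K(X)$, and that some $\beta\in\ov K^*$ has two preimages under $f$ with different multiplicities. Under {\rm(ABC)} or {\rm(a)}, the set \eqref{eq:set} is finite.
\end{corollary}

The proof of Theorem~\ref{thm:HIT} has three steps. Suppose that $\gamma$, of order $M$ modulo $K^*$, lifts to a point $x\in K(\gamma)$ of a ramified cover. First, the traces of $x\gamma^k$ exhibit cancellation, and after a correction they are divisible by $M$. This gives $\log M\ll1+\h(\gamma)$. Second, we show that $\gamma$ has $\gg M$ conjugates, by pairing the conjugates of $x$ with their images under a complex conjugation or a Frobenius element. In abelian extensions this idea is classical, see \cite{AD}. Here these elements are not central and work only at a small proportion of the places. The loss is recovered because the pairs all lie on a single curve. Third, we use the fact that ramification gives $(\gamma/\beta)^M-1\in K$ a large powerful part, where $\beta$ is a branch point. This contradicts (ABC), as in Silverman's work on Wieferich primes \cite{Sil}.

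Our results treat each fixed multiplicative relation between the values of $n$ functions, but they give no bound for the exponents. So the case $n\ge2$ of \cite[Problem 1.7]{BBGMOS} remains open, and we suggest the following form of it.

\begin{problem}
Suppose that no product $f_1^{k_1}\cdots f_n^{k_n}$ with $(k_1,\ldots,k_n)\ne0$ is constant or exceptional. Are $f_1(\alpha),\ldots,f_n(\alpha)$ multiplicatively independent modulo $\Gamma^\di$ for all but finitely many $\alpha\in K(\Gamma^\di)$?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

In this section $K$ is Galois over $\Q$ and contains exactly $\omega$ roots of unity. The set $S$ consists of the infinite places and all places above a finite set of primes, which includes $2$ and the primes ramified in $K$. We write $U$ for the group of $S$-units. Implied constants may depend on $K$, $S$ and the polynomial $Q$ of Section~\ref{sec:aux}.

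\subsection{On division points}

For $\gamma\in U^\di$, let $M$ be its order modulo $K^*$, let $N$ be its order modulo $K^*\mu$, and put $m=M/N$. The value $|\gamma|_w$ depends only on the place $v$ of $K$ below $w$, and we denote it by $|\gamma|_v$. By the $S$-unit theorem, there is $\eta\in U$ such that $\eta\gamma$ is an algebraic integer whose conjugates are all $O(1)$. We call $\eta\gamma$ a \emph{reduced multiple} of $\gamma$.

We use the following consequence of a theorem of Schinzel \cite[Theorem 2]{Sch}.

\begin{lemma}\label{lem:Sch}
Let $F$ be a field of characteristic zero with exactly $\omega_F$ roots of unity. If $\delta\in F(\mu)$ has a positive power in $F^*$, then $\delta^{\omega_F}\in F^*\mu$.
\end{lemma}

\begin{lemma}\label{lem:deg}
Let $\gamma\in U^\di$ and $N'=[K^c(\gamma):K^c]$.
\begin{itemize}
\item[(i)] We have $N'\mid N\mid\omega N'$ and $K(\gamma)\cap K^c=K(\gamma^{N'})$.
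\item[(ii)] We have $\gamma^N=\zeta b$, where $b\in U$ and the order of $\zeta\in\mu$ is a multiple of $m$ dividing $\omega m$.
\item[(iii)] We have $[K(\gamma):K]\asymp N\varphi(m)\ge\varphi(M)$.
\item[(iv)] Every $\alpha\in K(U^\di)$ of degree at most $d$ over $K(\gamma)$ lies in $K^c(U^{1/k},\gamma^{1/k})$, where $k=\omega\,d!$.
\end{itemize}
\end{lemma}

\begin{proof}
By Kummer theory, $N'$ is the order of $\gamma$ modulo $(K^c)^*$, so Lemma~\ref{lem:Sch} gives the divisibilities in (i). The field $K(\gamma)$ has degree $N'$ over $K(\gamma)\cap K^c$ and at most $N'$ over its subfield $K(\gamma^{N'})$, which completes (i). In (ii), $\zeta$ has order $m$ modulo $K^*$. Part (iii) follows from (i) and (ii).

For (iv), Kummer theory shows that $K^c(\gamma,\alpha)$ is generated over $K^c(\gamma)$ by elements $\delta\in U^\di$. For each of them $\delta^{d!}\in K^c(\gamma)$, and hence $\delta^{d!}\gamma^{-i}\in K^c$ for some $i\in\Z$. By Lemma~\ref{lem:Sch}, $\delta^k\in\gamma^{i\omega}U\mu$.
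\end{proof}

\begin{lemma}\label{lem:sigma}
Let $v\in S$, and let $w_0$ be an extension of $v$ to $\ov K$. If $v$ is infinite, let $\cP$ be the set of all primes. If $v\mid p$, let $\cP$ be either $\{p\}$ or its complement. Then there are an integer $k\ne0,1$ and $\sigma\in\Gal(\ov K/\Q)$ preserving $w_0$ such that:
\begin{itemize}
\item[(i)] $\sigma z=z^k$ for all $z\in\mu$ whose order is composed of primes in $\cP$;
\item[(ii)] the conjugates $g\sigma g^{-1}$, $g\in\Gal(\ov K/K)$, all agree on $K^c$, and also on $U^{1/n}$ whenever $n$ has no prime factor in $\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
For any $\sigma$ the conjugates in (ii) agree on $K$ and on $\mu$. If $v$ is infinite, take complex conjugation and $k=-1$.

For finite $v$ it is enough to find $\sigma\in\Gal(\ov K_v/K_v)$ which satisfies (i) and fixes the groups $U^{1/n}$ in (ii) pointwise. If $\cP=\{p\}$, we take $\sigma$ in the wild inertia group. This group fixes each such $U^{1/n}$, and its image under the cyclotomic character is open in $\Z_p^*$, so it contains an integer $k>1$.

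In the remaining case, put $F=\bigcup_jK_v(U^{1/p^j})$ and $F'=\bigcup_jK_v(\mu_{p^j})$. The group $\Gal(F/F')$ is a finitely generated $\Z_p$-module, on which $\Gal(F/K_v)$ acts through the cyclotomic character. So the commutator subgroup of $\Gal(F/K_v)$ has finite index in $\Gal(F/F')$. The maximal unramified subextension of $F/K_v$ therefore lies in a finite extension of $F'$, and $F$ has a finite residue field. Let $k$ be its cardinality, and let $\sigma\in\Gal(\ov K_v/F)$ be a Frobenius element.
\end{proof}

The different of $K(\gamma)$ is divisible by nearly $M$ at most places, but at primes of Wieferich type there are exceptions. The next lemma corrects this at a small cost. The use of the differentials of roots of unity goes back to Fontaine \cite{Fon}.

\begin{lemma}\label{lem:mult}
Let $\gamma\in U^\di$, and let $\mathfrak D$ be the different of $K(\gamma)/\Q$. There is a non-zero algebraic integer $y=\sum_iy_i$, with each $y_i\in K\gamma^{\Z}$, such that $M$ divides $y\mathfrak D$ and
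$$
\sum_i|y_i|_v\ll M^{1/6}\qquad\text{for every infinite place $v$ of $K$.}
$$
\end{lemma}

\begin{proof}
Let $p^k$ exactly divide $M$, and let $\nu$ be the valuation of $\ov\Q_p$ with $\nu(p)=1$. For $v\mid p$ and a conjugate $\gamma'\in\ov K_v$ of $\gamma$ over $K$, let $d(\gamma')$ be the valuation of the different of $K_v(\gamma')/\Q_p$. We construct a non-zero algebraic integer $y^{(p)}$ of the stated form, with $O(p^{k/8})$ in place of $O(M^{1/6})$, whose conjugate at each $\gamma'$ has valuation at least $k-d(\gamma')$. The product of the $y^{(p)}$ is then as required, because $M$ has $o(\log M)$ distinct prime factors.

Put $s=1$ if $v\in S$, and $s=0$ otherwise. We claim that, if the order of $\zeta=\gamma'/\gamma''$ is divisible by $p^j$, then
\begin{equation}\label{eq:diff}
\max(d(\gamma'),d(\gamma''))\ge j-\frac1{p-1}-s .
\end{equation}
Recall that for a finite extension $F/\Q_p$ the module $\Omega_{O_F/\Z_p}$ is cyclic, with the different as its annihilator. For $F\subseteq F'$, the map $O_{F'}\otimes\Omega_{O_F/\Z_p}\to\Omega_{O_{F'}/\Z_p}$ is injective, by transitivity of the different. In particular, the annihilator of $d\zeta$ has valuation at least $j-1/(p-1)$. Multiply $\gamma'$ and $\gamma''$ by the same power of $p$, so that their common valuation lies in $[0,s]$. Then the identity $\gamma''d\zeta=d\gamma'-\zeta\,d\gamma''$ gives \eqref{eq:diff}.

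Put $n_0=16[K:\Q]$. By Lemma~\ref{lem:deg}(iii), there is $c=c(p)\ge1$ such that all elements of $U^\di$ of order $p^c$ modulo $K^*$ have degree at least $n_0$ over $K$. Moreover, there is a constant $p_0$ such that $c=1$ and $s=0$ for $p>p_0$. If $k<c$, take $y^{(p)}=p^k$.

Otherwise let $\delta$ be a reduced multiple of $\gamma^{M/p^c}$, and write $\delta'$ for its conjugate corresponding to $\gamma'$. Call $\gamma'$ \emph{bad} if
$$
d(\gamma')<k-c+1-\frac1{p-1}-s.
$$
By \eqref{eq:diff}, all bad conjugates in $\ov K_v$ give the same value $\delta'=\rho_v$. This value is Galois invariant, so it is an integer of $K_v$. If there is no bad conjugate, let $\rho_v$ be any integer of $K_v$ with $\rho_v^{p^c}\equiv\delta^{p^c}\pmod v$. This congruence then holds in both cases.

By the box principle, there is a non-zero $Y\in\Z[T]$ of degree less than $n_0$, with coefficients at most $p^{k/16}$ in absolute value, such that $Y(\rho_v)\equiv0\pmod{p^k}$ for all $v\mid p$. The choice of $c$ gives $Y(\delta)\ne0$. If $p\le p_0$, then $y^{(p)}=p^{c+1}Y(\delta)$ has the required valuations. If $p>p_0$, take $y^{(p)}=Y(\delta)^2$, which works at the bad conjugates. At the others, $(\delta'-\rho_v)^p\equiv0\pmod p$, so $\nu(Y(\delta')^2)\ge2/p\ge1/(p-1)$, which is again enough.
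\end{proof}

\subsection{On the prime divisors of $u-1$}

\begin{lemma}\label{lem:abc}
Assume {\rm(ABC)}, and let $\varepsilon>0$. For all $u\in U\smallsetminus\{1\}$,
$$
\sum_{v\notin S,\ \ord_v(u-1)=1}\deg v\ \ge\ (1-\varepsilon)\h(u)-O_\varepsilon(1).
$$
\end{lemma}

\begin{proof}
Let $s_1$ be this sum, and let $s_2$ be the analogous sum over $\ord_v(u-1)\ge2$. Then $s_1+2s_2\le\h(u)+\log2$, while (ABC) gives $s_1+s_2\ge(1-\varepsilon/2)\h(u)-O_\varepsilon(1)$.
\end{proof}

We also need the theorem of Corvaja and Zannier on greatest common divisors \cite[Proposition 2]{CZ}.

\begin{lemma}\label{lem:CZ}
Let $\varepsilon>0$. All but finitely many pairs $u,u'\in U\smallsetminus\{1\}$ with
$$
\sum_{v\notin S}\min(\ord_v(u-1),\ord_v(u'-1))\deg v>\varepsilon\max(\h(u),\h(u'))
$$
satisfy one of finitely many relations $u^i=u'^j$ with $(i,j)\ne(0,0)$.
\end{lemma}

\subsection{On points above roots of unity}\label{sec:aux}

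Call $Q\in O_K[T,X]$ \emph{normalised} if it is absolutely irreducible, is monic of degree $d\ge2$ in $X$, has no term in $X^{d-1}$, and splits into linear factors over both $K((T))$ and $K((1/T))$. We fix such a $Q$. Its Laurent series roots converge near $T=0$, respectively $T=\infty$, at every place.

Let $r\in\{1,2\}$. For $1\le\nu\le r$, take a Galois conjugate $Q_\nu$ of $Q$, a number $\gamma_\nu\in\ov K^*$ and an integer $k_\nu\ne0$. Consider the curve
$$
\cY:\qquad Q_\nu(\gamma_\nu Z^{k_\nu},X_\nu)=0\quad(1\le\nu\le r),\qquad Z\ne0,
$$
which has degree $B=d^r$ over the $Z$-line. If $r=1$, then $\cY$ is irreducible over $\ov K$, because $Z\mapsto\gamma_1Z^{k_1}$ is totally ramified over $0$, where the splitting field of $Q_1$ is unramified. If $r=2$, it is irreducible provided the two discriminants have no common zero $Z\ne0$. Indeed, the intersection of the two splitting fields over $\ov K(Z)$ is then everywhere unramified, and hence trivial.

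A \emph{configuration} is such an irreducible curve $\cY$, together with $D\ge1$ points on it whose $Z$-coordinates are distinct roots of unity, none of them a zero of the discriminants. We put
$$
\Lambda=1+\log D+\sum_\nu\bigl(\h(\gamma_\nu)+\log|k_\nu|\bigr),
$$
and we let $F\supseteq K$ be any number field over which all these data are defined. Implied constants do not depend on the configuration or on $F$.

We control the points through one auxiliary function, in the spirit of Mignotte's approach to equidistribution by Siegel's lemma \cite{Mig}. For a Laurent series $G(Z)$ converging on $|Z|_w=\rho$, let $J_w(G,\rho)$ be the mean of $\log|G|_w$ over that circle if $w$ is infinite, and the logarithm of the Gauss norm of radius $\rho$ if $w$ is finite. It is additive on products. By Jensen's formula it is a convex piecewise linear function of $\log\rho$, whose slope jumps by the number of zeros on the circle.

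\begin{lemma}\label{lem:aux}
Fix a configuration and $0<\varepsilon\le1/2$. Let $L$ be a sufficiently large integer, and put $n=\lceil(1+\varepsilon)DL/B\rceil$. There is a non-zero $R\in F[Z,X_1,\ldots,X_r]$, of degree less than $n$ in $Z$ and less than $d$ in each $X_\nu$, which vanishes on $\cY$ to order at least $L$ at each of the $D$ points, and such that
$$
\sum_wn_w\Delta_w\ll L\Lambda/\varepsilon,\qquad\text{where}\quad
\Delta_w=\max\bigl(0,\,B\log\|R\|_w-J_w(\Nm R,1)\bigr).
$$
Here $\|R\|_w$ is the largest absolute value of a coefficient of $R$, and $\Nm R\in F[Z^{\pm1}]$ is the norm of $R$ from $\cY$ to the $Z$-line.
\end{lemma}

\begin{proof}
At one of the points, with $Z=z$, put $Z=z(1+V)$ and expand each $X_\nu$ in powers of $V$. The coefficient of $V^j$ has absolute value at most $A_w^{j+1}$, for numbers $A_w\ge1$ with $\sum_wn_w\log A_w\ll\Lambda$. To see this, let $(t,x)$ be the corresponding zero of $Q_\nu$. The local Eisenstein theorem \cite[Theorem 11.4.1]{BG} gives such a bound for the expansion in $T/t-1$, with
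$$
A_w=c_w\max(1,|t|_w)^{O(1)}\max\bigl(1,|\partial_XQ_\nu(t,x)|_w^{-1}\bigr)^2,
$$
where $c_w=1$ at finite places and $c_w\ll1$ at infinite ones. Here $\h(\partial_XQ_\nu(t,x))\ll1+\h(\gamma_\nu)$. The substitution $T/t=(1+V)^{k_\nu}$ costs only a factor $O(|k_\nu|)$ in $A_w$ at the infinite places.

The vanishing conditions are $DL$ linear equations in $nB$ unknowns. Their entries are the coefficients of $V^j$, $j<L$, in the monomials of $R$. At a finite place these are at most $A_w^{L+2d}$. At an infinite place, Cauchy's inequality on $|V|=1/(2DA_w)$ and $n\le DL$ bound them by $e^L(2A_w)^{2d}(2DA_w)^L$. So each equation has height $\ll L\Lambda$. By the Bombieri--Vaaler form of Siegel's lemma \cite[Section 2.9]{BG}, a system of $a$ equations of height at most $H$ in $b>a$ unknowns over $F$ has a non-zero solution of height at most $a(H+\log b)/(b-a)+O_F(1)$. For large $L$ we get $R\ne0$ with
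$$
\sum_wn_w\log\|R\|_w\ll L\Lambda/\varepsilon.
$$

Since $\cY$ is irreducible, $\Nm R\ne0$. The product formula for its leading coefficient gives $\sum_wn_wJ_w(\Nm R,1)\ge0$. Finally, bounding $R$ trivially above $|Z|_w=1$ shows that $B\log\|R\|_w-J_w(\Nm R,1)$ is non-negative outside a finite set of places independent of $L$, and is at least $-o(L)$ on that set.
\end{proof}

Here and below, $o(L)$ refers to $L\to\infty$ with the configuration fixed. Above any fixed annulus we have the trivial bound
\begin{equation}\label{eq:growth}
\log|R|_w\le\log\|R\|_w+n\log^+|Z|_w+o(L).
\end{equation}

\begin{lemma}\label{lem:sum}
Take a configuration with $r=1$. Let $i\in\Z$ and $q=\max(|i|,|k_1|)$, and let $\Sigma$ be the sum of $X_1Z^i$ over the $D$ points. Put $\Phi_w=\max(1,|\gamma_1|_w)^{\deg_TQ}$. Then, for $0<\varepsilon\le1/2$,
$$
\sum_{w\mid\infty}n_w|\Sigma|_w/\Phi_w\ll q\Lambda/\varepsilon+\varepsilon D.
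$$
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:aux} and fix $w\mid\infty$. We work on the Riemann surface of $\cY$ above the annulus $q\,|\log|Z||\le1$. There the function $\phi=X_1Z^i$ is $O(\Phi_w)$. Its sum over each fibre is zero, because $Q$ has no term in $X^{d-1}$.

The branch points give only $O(1)$ values of $q\log|Z|$. So we can choose a smooth function $\psi$ of $q\log|Z|$, with values in $[0,1]$ and support in $(-1,1)$, which equals $1$ at $0$, has first and second derivatives $O(1)$, and is locally constant within a distance $\gg1$ of these values and of $\pm1$. Use $\log Z$ as the coordinate. Where $\psi$ varies, Cauchy's inequality bounds the derivative of $\phi$ by $O(q\Phi_w)$. As $\phi$ is holomorphic, the Laplacian satisfies $\nabla^2(\psi\phi)\ll q^2\Phi_w$ everywhere.

Let $\Psi\ge0$ be the right side of \eqref{eq:growth} minus the left side, the term $o(L)$ being taken constant on the annulus. The exponents in $\Nm R$ lie between $-o(L)$ and $nB+o(L)$, and $\Nm R$ has at least $DL$ zeros on the unit circle. So the slope of $J_w(\Nm R,\rho)$ is at least $DL-o(L)$ for $\rho>1$, and at most $\varepsilon DL+o(L)$ for $\rho<1$. Hence $\Psi$, summed over fibres and averaged over $|Z|=\rho$, is at most $\Delta_w+\varepsilon DL|\log\rho|+o(L)$.

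The sum of $\nabla^2(\psi\phi)$ over each fibre is zero. Therefore Green's formula gives
$$
\sum_{R=0}\psi\phi=\frac1{2\pi}\iint\log|R|\,\nabla^2(\psi\phi)=-\frac1{2\pi}\iint\Psi\,\nabla^2(\psi\phi)\ll\Phi_w\bigl(q\Delta_w+\varepsilon DL+o(L)\bigr),
$$
where zeros are counted with multiplicity. The $DL$ prescribed zeros contribute $L\Sigma$, and there are at most $\varepsilon DL+o(L)$ others. Now divide by $L\Phi_w$, sum over $w$ and let $L\to\infty$.
\end{proof}

We say that $\cY$ \emph{splits} over an annulus if every $Q_\nu(\gamma_\nu Z^{k_\nu},X)$ is a product of factors $X-\xi(Z)$, with Laurent series $\xi$ converging there. Then $\cY$ has $B$ branches over the annulus.

\begin{lemma}\label{lem:branch}
Take a configuration, a real number $\rho>1$ and a finite set $\cW$ of places of $F$. Suppose that, for each $w\in\cW$, the curve $\cY$ splits over $\rho^{-1}\le|Z|_w\le\rho$ and the $D$ points lie on at most $B/2$ of the branches. Then
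$$
D\log\rho\sum_{w\in\cW}n_w\ll\Lambda.
$$
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:aux} with $\varepsilon=1/2$, and fix $w\in\cW$. Let $R_a$ be the restriction of $R$ to the $a$-th branch, and let $D_a$ be the number of points on that branch. Jensen's formula gives
$$
J_w(R_a,\rho)+J_w(R_a,\rho^{-1})-2J_w(R_a,1)\ge D_aL\log\rho,
$$
so, by \eqref{eq:growth},
$$
J_w(R_a,1)\le\log\|R\|_w+\tfrac12(n-D_aL)\log\rho+o(L).
$$
We use this when $D_a>0$, and we use $J_w(R_a,1)\le\log\|R\|_w+o(L)$ otherwise. Since $\Nm R=\prod_aR_a$ and $nB/2=\frac34DL+O(1)$, we obtain $\Delta_w\ge\frac18DL\log\rho-o(L)$. Summing over $\cW$ completes the proof.
\end{proof}

\section{Proofs of the main results}

\subsection{Preliminary discussion}\label{sec:red}

Let $P$ satisfy the pull-back condition, and put $k=(\deg_XP)!$. In Theorems~\ref{thm:HIT} and \ref{thm:uncond} we may enlarge $K$, and we may replace $P$ and $\gamma$ by $P(T^k,X)$ and $\gamma^{1/k}$. So we can assume that the splitting field of $P$ over $K(T)$ is regular, has group $G_P$, and is unramified over $0$ and $\infty$.

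Apart from finitely many $\gamma$, if $P(\gamma,X)$ is reducible over $K(\gamma)$, then a decomposition group at $\gamma$ lies in a maximal subgroup of $G_P$. After a further enlargement of $K$, the fixed field of each maximal subgroup is generated over $K(T)$ by a root of a normalised polynomial $Q$. It is therefore enough to fix such a $Q$ and prove the assertions for the set
$$
\cE=\{\gamma\in\Gamma^\di:\ Q(\gamma,x)=0\text{ for some }x\in K(\gamma)\}.
$$
We discard from $\cE$ the zeros of $Q(T,0)$ and of the discriminant of $Q$. We take $K$ and $S$ as in Section~\ref{sec:prelim}, with $\Gamma\subseteq U$.

For $\gamma\in\cE$ we fix a root $x\in K(\gamma)$; it is non-zero. Let $\cZ\subseteq\mu_M$ be the set of $z$ such that $z\gamma$ is conjugate to $\gamma$ over $K$, and let $x_z$ be the corresponding conjugate of $x$. The next two propositions are unconditional.

\begin{proposition}\label{prop:M}
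For $\gamma\in\cE$ we have $\log M\ll1+\h(\gamma)$. In particular, every subset of $\cE$ of bounded height is finite.
\end{proposition}

\begin{proof}
We may assume $M\ge16$. Put $H=1+\h(\gamma)$. We first show that
\begin{equation}\label{eq:Fourier}
\Bigl|\sum_{z\in\cZ}x_zz^k\Bigr|_w\le e^{O(H)}M^{3/4}\log M
\end{equation}
for all $k\in\Z$ and all infinite places $w$. The sum equals $\gamma^{-k}\Tr_{K(\gamma)/K}(x\gamma^k)$, so its absolute value depends only on the place of $K$ below $w$. It is thus enough to prove \eqref{eq:Fourier} on average over $w$.

By Dirichlet's theorem, there are integers $i,j$ with $1\le j\le\sqrt M$, $|i|\le\sqrt M$ and $jk\equiv i\pmod M$. Write $i=gi'$ and $j=gj'$ with $g=\gcd(i,j)$. Partition $\cZ$ into at most $g$ classes according to the value of $z^{j'k-i'}\in\mu_g$, and fix $z_0$ in a class. As $i'$ and $j'$ are coprime, each $z$ in this class determines a root of unity $t$ with
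$$
z=z_0t^{j'},\qquad z^k=z_0^kt^{i'}.
$$
The points $(t,x_z)$ form a configuration on $Q(z_0\gamma Z^{j'},X_1)=0$, with $\Lambda\ll H+\log M$. Apply Lemma~\ref{lem:sum} to it, with the exponent $i'$ and $\varepsilon=M^{-1/4}$. Here $q\le\sqrt M/g$ and $\Phi_w\le e^{O(H)}$. Summing over the classes gives \eqref{eq:Fourier}.

Now take $y$ from Lemma~\ref{lem:mult}, and a positive integer $b\le e^{O(H)}$ such that $bx$ is an algebraic integer. For $k\in\Z$, let $\delta_k$ be a reduced multiple of $\gamma^k$, and put
$$
\tau_k=\Tr_{K(\gamma)/K}(bxy\delta_k).
$$
Since $M$ divides $y\mathfrak D$, the number $\tau_k/M$ lies in the inverse different of $K/\Q$. On the other hand, expanding $y$ and using \eqref{eq:Fourier}, we see that all conjugates of $\tau_k/M$ are at most $e^{O(H)}M^{-1/12}\log M$ in absolute value. If $(\log M)/H$ is large enough, then $\tau_k=0$ for all $k$. The $\delta_k$ span $K(\gamma)$ over $K$, so $xy=0$, a contradiction.

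The last assertion follows from Northcott's theorem.
\end{proof}

\begin{proposition}\label{prop:m}
For $\gamma\in\cE$ we have $m\ll1$. In particular, $[K(\gamma):K]\gg M$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:M} we may assume that $\h(\gamma)$ is large. Choose $v\in S$ with
$$
\theta=\bigl|\log|\gamma|_v\bigr|\gg\h(\gamma).
$$
Take $w_0,\cP,k,\sigma$ as in Lemma~\ref{lem:sigma}. Let $M_1,N_1,m_1$ be the parts of $M,N,m$ composed of primes in $\cP$. It suffices to bound $m_1$ for each allowed choice of $\cP$.

Put $\cZ_1=\cZ\cap\mu_{M_1}$. By Lemma~\ref{lem:deg}(iii), applied to $\gamma$ and to $\gamma^{M_1}$,
\begin{equation}\label{eq:D1}
\#\cZ_1=[K(\gamma):K(\gamma^{M_1})]\gg N_1\varphi(m_1).
\end{equation}
The conjugates $g\sigma g^{-1}$, $g\in\Gal(\ov K/K)$, agree on $\gamma^N$ and on $\gamma^{M_1}$. So they take at most $N_1$ values at $\gamma$. After replacing $\sigma$ and $w_0$ by conjugates, we may assume that $g\sigma g^{-1}$ agrees with $\sigma$ on $K^c(\gamma)$ for a set of $g$ of Haar measure at least $1/N_1$. Call the corresponding places $gw_0$ \emph{special}.

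By Lemma~\ref{lem:sigma}(i), all the points $(z,x_z,\sigma x_z)$ with $z\in\cZ_1$ lie on the curve
$$
\cY:\qquad Q(\gamma Z,X_1)=0,\qquad Q^\sigma(\sigma(\gamma)Z^k,X_2)=0.
$$
A common zero $Z\ne0$ of the two discriminants would put $\sigma(\gamma)/\gamma^k$ in a fixed finite subset of $\ov K^*$. This is impossible for large $\theta$, since $\log|\sigma(\gamma)/\gamma^k|_{w_0}=\pm(k-1)\theta$. So we have a configuration, and $\Lambda\ll\h(\gamma)$ by Proposition~\ref{prop:M}.

Let $\xi_1,\ldots,\xi_d$ be the roots of $Q$ in $K((T))$ if $|\gamma|_v<1$, and in $K((1/T))$ if $|\gamma|_v>1$. Put $\log\rho=\theta/(2|k|)$. At a special place $w=gw_0$ we have $|\sigma\gamma|_w=|\gamma|_v$. So, for large $\theta$, the curve $\cY$ splits over $\rho^{-1}\le|Z|_w\le\rho$ into the $d^2$ branches
$$
X_1=\xi_a(\gamma Z),\qquad X_2=\xi_b^\sigma(\sigma(\gamma)Z^k).
$$
If $x_z=\xi_a(z\gamma)$ at $w$, then applying the $w$-adic isometry $g\sigma g^{-1}$ gives $\sigma x_z=\xi_a^\sigma(\sigma(\gamma)z^k)$. Thus all the points lie on the $d\le d^2/2$ branches with $a=b$.

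The restrictions of the special places to a field of definition $F$ satisfy $\sum n_w\ge n_v/N_1$. Hence Lemma~\ref{lem:branch} and \eqref{eq:D1} give $\varphi(m_1)\theta\ll\h(\gamma)$, and so $m_1\ll1$. The last assertion follows from Lemma~\ref{lem:deg}(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:HIT}}\label{sec:HIT}

By Proposition~\ref{prop:M}, it is enough to bound the height on $\cE$.

Let $\cC$ be the smooth projective model of $Q=0$. The function $T$ on $\cC$ has degree $d\ge2$, so it has a ramification point $\mathsf r$, and $\beta=T(\mathsf r)\ne0,\infty$. Enlarging $K$ and $S$, we assume that $\mathsf r\in\cC(K)$ and $\beta\in U$, and that $\cC$, $T$ and the divisor of $T-\beta$ have good reduction outside $S$. Put
$$
\kappa_w(\xi)=\log\frac{\max(1,|\xi|_w)}{|\xi-1|_w}.
$$
This is non-negative at finite places and at least $-\log2$ at infinite places. Moreover,
\begin{equation}\label{eq:kappa}
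\sum_wn_w\kappa_w(\xi)=\h(\xi),\qquad\sum_{z\in\mu_M}\kappa_w(z\xi)=\kappa_w(\xi^M).
\end{equation}

Let $\gamma\in\cE$ with $\h(\gamma)>\h(\beta)$, so that $u=(\gamma/\beta)^M\in U\smallsetminus\{1\}$. For a place $w$ of $K(\gamma)$, let $\lambda_w$ be the local height of the point $(\gamma,x)$ with respect to $\mathsf r$, given outside $S$ by the intersection multiplicity $i_w\in\Z_{\ge0}$ on the smooth model. Since $T-\beta$ vanishes to order at least $2$ at $\mathsf r$,
\begin{equation}\label{eq:ram}
\ord_w(\gamma-\beta)\ge2i_w\qquad\text{for $w$ not above $S$.}
\end{equation}
So $\lambda_w\le\kappa_w(\gamma/\beta)$ for these $w$, and $\lambda_w\le\kappa_w(\gamma/\beta)+O(1)$ for $w$ above $S$. The divisor $2d\,\mathsf r-T^*(\infty)$ is ample, whence
$$
\h(\gamma)\le2d\sum_wn_w\lambda_w+O(1).
$$

Let $\cR$ be the set of places $v\notin S$ of $K$ with $v\nmid M$ and $\ord_v(u-1)=1$. Such a $v$ is unramified in $K(\gamma)$, and $\gamma/\beta-1$ divides $u-1$. By \eqref{eq:ram}, $\lambda_w=0$ for all $w$ above $\cR$. Put $D=[K(\gamma):K]$. For any place $v$ of $K$, \eqref{eq:kappa} gives
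$$
\sum_{w\mid v}n_w\kappa_w(\gamma/\beta)=\frac{n_v}D\sum_{z\in\cZ}\kappa_v(z\gamma/\beta)\le\frac{n_v}D\bigl(\kappa_v(u)+\epsilon_vM\log2\bigr),
$$
where $\epsilon_v=1$ for infinite $v$ and $\epsilon_v=0$ otherwise. We sum this over $v\notin\cR$, and use $D\gg M$ from Proposition~\ref{prop:m}. The result is
$$
\h(\gamma)\ll1+\frac1M\Bigl(\h(u)-\sum_{v\in\cR}\deg v+\log 2\Bigr).
$$
The places dividing $M$ have total degree at most $\log M$. So, by Lemma~\ref{lem:abc}, the bracket is at most $\varepsilon M\h(\gamma/\beta)+\log M+O_\varepsilon(1)$. For small $\varepsilon$ this bounds $\h(\gamma)$, and the proof is complete.

\subsection{Proof of Theorem~\ref{thm:uncond}}

The inequality follows from Proposition~\ref{prop:M}. For the finiteness, that proposition lets us assume that $\h(\gamma)$ is large.

\textbf{Case (a)}: $\Gamma=\langle b\rangle$, with $\ord_vb\ne0$ for a finite place $v$.

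Write $\gamma=\zeta b^{i/j}$, with $\zeta\in\mu$ and $i/j$ in lowest terms. Then $N\mid j$ and $\theta=|\log|\gamma|_v|\gg\h(\gamma)$. The degree $D=[K_v(\mu,\gamma):K_v(\mu)]$ does not depend on the extension of $v$. By Lemma~\ref{lem:Sch} over $K_v$, we have $j\mid D\,\omega_{K_v}\ord_vb$, so $N\ll D$.

At every place above $v$, the numbers $z\gamma$ with $z\in\mu_D$ are conjugate over $K_v$. Also $x=\xi(\gamma)$ there, for one of the Laurent series roots $\xi$ of $Q$, and therefore $x_z=\xi(z\gamma)$. So the $D$ points $(z,x_z)$ of $Q(\gamma Z,X_1)=0$ lie on a single branch. Lemma~\ref{lem:branch}, with $\log\rho=\theta/2$ and $\Lambda\ll\h(\gamma)$, gives $D\ll1$.

By Proposition~\ref{prop:m}, $M=Nm$ is now bounded. So the points $(\gamma,x)$ are $S$-integral points, over a fixed number field, of the curve $\cC$ minus the $2d\ge4$ zeros and poles of $T$. By Siegel's theorem they are finite in number.

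\textbf{Case (b)}: $G_P$ is nilpotent.

Maximal subgroups of $G_P$ are normal of prime index. So we may assume that $T:\cC\to\mathbb P^1$ is cyclic of prime degree $d$. Then it is totally ramified at $\mathsf r$, and \eqref{eq:ram} becomes $\ord_w(\gamma-\beta)=d\,i_w$.

By Proposition~\ref{prop:m} and Lemma~\ref{lem:deg}(ii), there is a fixed number field $K'$, with $K(\mu_4)\subseteq K'\subset K^c$, which contains $\gamma^N$ for all $\gamma\in\cE$. Let $M'$ be the order of $\gamma$ modulo $K'^*$, so that $M'\mid N$. We claim that $T^{M'}-\gamma^{M'}$ is irreducible over $K'$. Otherwise, by Capelli's theorem, $\gamma^{M'/q}\in\mu_qK'^*\subset K^c$ for some prime $q\mid M'$. Then $q\mid\omega$ by Lemma~\ref{lem:deg}(i), so $\mu_q\subset K$, which contradicts the minimality of $M'$.

Thus the norm of $1-\gamma/\beta$ from $K'(\gamma)$ to $K'$ is $1-u$, where $u=(\gamma/\beta)^{M'}$. All valuations of $1-u$ outside $S$ are then divisible by $d$. Enlarge $S$ so that the $S$-integers of $K'$ form a principal ideal domain. We get $u=1-cy^d$, where $y$ is an $S$-integer and $c$ lies in a fixed finite subset of $K'^*$. As $u$ is an $S$-unit, $y$ is an integral point of $\mathbb P^1$ minus $d+1\ge3$ points. By Siegel's theorem, $u$ takes finitely many values. So $\h(\gamma)$ is bounded, and the proof is complete.

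\subsection{Proofs of Corollaries~\ref{cor:big} and \ref{cor:Capelli}}

Let $W/K(T)$ be a regular Galois extension with group $G$, unramified over $0$ and $\infty$. The minimal polynomial of a primitive element satisfies the pull-back condition. So, under (ABC), under (a), or if $G$ is nilpotent, we have:
\begin{itemize}
\item[$(*)$] \emph{for all but finitely many $\gamma\in\Gamma^\di$, the specialisation of $W$ at $T=\gamma$ has Galois group $G$ over $K(\gamma)$.}
\end{itemize}
The same holds, with the same $G$, after enlarging $K$ or replacing $T$ by $T^k$.

Let $F$ be the splitting field of $P(\gamma,X)$ over $K(\gamma)$. By Lemma~\ref{lem:deg}(iv), there are a fixed number field $K'$ and a fixed multiple $k$ of $(\deg_XP)!$ such that $F\cap K(\Gamma^\di)\subseteq K'(\mu,\gamma^{1/k})$. The last field is abelian over $K'(\gamma^{1/k})$. If $K'$ is large enough, then by $(*)$ the group of $P(\gamma,X)$ over $K'(\gamma^{1/k})$ is $G_P$ for all but finitely many $\gamma$. This proves Corollary~\ref{cor:big}.

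If $X^N-a$ is the minimal polynomial of $\gamma$ over $K$, then $f(X)^N-a$ is irreducible over $K$ exactly when $f(X)-\gamma$ is irreducible over $K(\gamma)$. Since $f(X)-T$ satisfies the pull-back condition, Corollary~\ref{cor:Capelli} follows.

\subsection{Proof of Theorem~\ref{thm:class}}\label{sec:class}

First, let $f$ be exceptional, and choose $t_0\in\Q$ with $\vartheta(t_0)\ne0,\infty$. The finite non-zero values of $\vartheta/\vartheta(t_0)$ on $\mathbb P^1(\Q)$ form either $\Q^*$ or the group of elements of norm $1$ in a quadratic field. Let $b$ be an element of infinite order in this group, put $\Gamma=\langle b,\vartheta(t_0)\rangle$, and take $K$ large. Then $\vartheta(t)\in\Gamma$ for infinitely many $t\in\Q$. At all but finitely many of them, the solution $X$ specialises into $K\Q^{\mathrm{ab}}$, which equals $K^c$ by the Kronecker--Weber theorem. So \eqref{eq:set} is infinite.

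Conversely, suppose that \eqref{eq:set} contains an infinite sequence of distinct elements $\alpha$. We pass freely to subsequences and enlarge $K$ and $S$, keeping the conventions of Section~\ref{sec:prelim}. We may also multiply the variable $T$ below by a constant.

\textbf{Step 1}: reduction to an abelian cover.

By Lemma~\ref{lem:deg}(iv), after enlarging $K$ we can write $f(\alpha)=\gamma^k$, with $\gamma\in\Gamma^\di$ and $\alpha\in K^c(\gamma)$. Here $k$ is a fixed multiple of $(\deg f)!$. The splitting field of $f(X)=T^k$ over $K(T)$ is unramified over $0$ and $\infty$, and we may assume that it is regular. We may also assume that all the $\alpha$ are specialisations of one root $X$. Put
$$
W=K(T,X),\qquad E=K(\gamma),\qquad F=K(\gamma,\alpha).
$$
Since $F/E$ is abelian, $(*)$ shows that $W/K(T)$ is abelian, and that its degree $e$ equals $[F:E]$.

If $e=1$, then $f$ is exceptional, so let $e\ge2$. Let $\cB$ be the set of branch points of $W$; it is non-empty. We assume that $\mu_e\subset K$, and that $e$, the points of $\cB$ and their non-zero differences are $S$-units. For $K$ large enough, $W$ is generated over $K(T)$ by the $e$-th roots of finitely many polynomials
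\begin{equation}\label{eq:g}
g(T)=\prod_{\beta\in\cB}(T-\beta)^{r_\beta},\qquad e\mid\deg g.
\end{equation}
For each $\beta\in\cB$, one of them has $e\nmid r_\beta$. The numbers $g(\gamma)^{1/e}$ generate $F$ over $E$.

\textbf{Step 2}: reduction to $\gamma\in U$.

Put $E_0=E\cap K^c$ and $F_0=F\cap K^c$. Then $F=EF_0$ and $[F_0:E_0]=e$. Call a prime $p$ \emph{new} if $p\nmid m$ and $F_0/K$ is ramified above $p$.

The new primes are unbounded along the sequence. Otherwise, let $q$ be a fixed multiple of $4\omega$, of all new primes and of the primes ramified in $K$, such that $K\cap\Q(\mu)\subseteq\Q(\mu_q)$. The group $\Gal(K^c/K(\mu_{qm}))$ is the product of the groups $1+qm\Z_p$ for $p\mid qm$ and of the inertia groups $\Z_p^*$ for $p\nmid qm$. The latter fix $F_0$. By Lemma~\ref{lem:deg}, $F_0(\mu_{qm})$ has degree at most $e\omega$ over $K(\mu_{qm})$. So, with $k'=q\,(e\omega)!$, we have
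$$
F_0\subseteq K(\mu_{k'm})\subseteq K(U^{1/k'},\gamma^{1/k'}),
$$
the second inclusion coming from Lemma~\ref{lem:deg}(ii). This contradicts $(*)$ for the pull-back of $W$ under $T\mapsto T^{k'}$, over $K(U^{1/k'})$.

So each term has a new prime $p$, with $p\to\infty$. Let $p^j$ be the exact power of $p$ in $M$, and put $a=\gamma^{p^j}$. We claim that, for any new prime $p$ not below $S$,
\begin{equation}\label{eq:new}
[E:K(a)]=p^j,\qquad[K(a):K]\le\#\cB,
\end{equation}
and that $a$ is congruent to some $\beta^{p^j}$, $\beta\in\cB$, at each place above $p$.

The equality follows from Lemma~\ref{lem:deg}(i), as $p\nmid\omega m$. Both $K(a)$ and $E_0$ are unramified above $p$. In $F_0/K$, all places above $p$ have the same ramification index, which is divisible by a prime $\ell\mid e$. Above each place of $K(a)$ dividing $p$, some place of $E$ has local degree prime to $\ell$, since these degrees add up to $p^j$. That place ramifies in $F$, so there $\gamma\equiv\beta$ for some $\beta\in\cB$. This proves the congruences. The conjugates of $a$ over $K$ differ by roots of unity of order prime to $p$, so they are pairwise incongruent modulo any prime above $p$. Hence there are at most $\#\cB$ of them, and the claim follows.

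By Lemma~\ref{lem:deg}(iii), the order of $a$ modulo $K^*$ is now bounded, so after enlarging $K$ we have $a\in U$. If $j=0$ for infinitely many terms, this step is complete.

Otherwise we may assume that $j\ge1$ and, $p$ being large, that $T^{p^j}-a$ is irreducible over $K$. Then $M=p^j$, $m=1$ and $E_0=K$. By \eqref{eq:new}, applied to any other new prime, $p$ is the only new prime not below $S$. So $F/E$ is unramified outside $S$ and $p$, and no other place $w$ of $E$ has $\ord_w(\gamma-\beta)=1$ with $\beta\in\cB$. The norm of $\gamma-\beta$ is $a-\beta^M\ne0$. Thus no place $v\notin S$ with $v\nmid p$ has $\ord_v(a-\beta^M)=1$, and Lemma~\ref{lem:abc} gives $\h(a/\beta^M)\ll\log p$. It follows that $M\h(\beta/\beta')\ll\log p$ for $\beta,\beta'\in\cB$. Since $M\ge p\to\infty$, these ratios are roots of unity. Rescaling $T$, we may assume $\cB\subset\mu$.

Some $a-\beta^M$ is divisible by a prime above $p$, so $a$ takes infinitely many values. Let $g$ be as in \eqref{eq:g}. Since $\Gal(F/E)\cong\Gal(F_0/K)$, we have $g(\gamma)\in c\,E^{*e}$, where $c\in K^*$ and $c^{1/e}\in K^c$. Taking norms, we see that $\prod_\beta(a-\beta^M)^{r_\beta}$ has an $e$-th root in $K^c$. For large $p$ there is $\tau\in\Gal(\ov\Q/\Q)$ with $\tau(\beta^M)=\beta$ for all $\beta\in\cB$. Then $g(\tau a)^{1/e}\in K^c$ for every $g$, and we replace $\gamma$ by $\tau a$.

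In both cases we now have infinitely many $\gamma\in U$ such that $g(\gamma)^{1/e}\in K^c$ for all $g$ in \eqref{eq:g}. Their heights tend to infinity.

\textbf{Step 3}: descent to $\Q$.

Let $\sigma\in\Gal(\ov\Q/\Q)$ act on $\mu_e$ as the $\chi(\sigma)$-th power. On $K^c$ it commutes with every $\tau\in\Gal(\ov K/K)$. So, for $y=g(\gamma)^{1/e}$, we have $\tau(\sigma y)/\sigma y=(\tau y/y)^{\chi(\sigma)}$. Hence $\sigma y/y^{\chi(\sigma)}\in K$, that is,
\begin{equation}\label{eq:inv}
\sigma(g(\gamma))/g(\gamma)^{\chi(\sigma)}\in K^{*e}.
\end{equation}
Choose $g$ and $\beta$ with $e\nmid r_\beta$. By \eqref{eq:inv}, each $v\notin S$ with $\ord_v(\gamma-\beta)=1$ divides $\sigma(\gamma-\beta')$ for some $\beta'\in\cB$. By Lemma~\ref{lem:abc}, we can apply Lemma~\ref{lem:CZ} to $u=\gamma/\beta$ and $u'=\sigma(\gamma/\beta')$, for one $\beta'$ and along a subsequence. Both have height $\h(\gamma)+O(1)$, so the resulting relation has $|i|=|j|$. Treating the finitely many restrictions $\sigma|_K$ in turn, we obtain
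$$
\sigma\gamma=c_\sigma\gamma^{\epsilon(\sigma)},\qquad\epsilon(\sigma)=\pm1,
$$
with $c_\sigma$ and $\epsilon(\sigma)$ independent of $\gamma$. Dividing $T$ and all the $\gamma$ by one term of the sequence, we may assume $c_\sigma=1$. Then $\epsilon$ is a character.

Put $T=t$ if $\epsilon$ is trivial, and $T=(t+\sqrt\Delta)/(t-\sqrt\Delta)$ if $\epsilon$ is the character of $\Q(\sqrt\Delta)$. The group $\Gal(\ov\Q/\Q)$ acts on $\ov\Q(t)$ through the coefficients, and $\sigma T=T^{\epsilon(\sigma)}$. For each $g$ in \eqref{eq:g}, the function $\sigma(g)/g^{\chi(\sigma)}$ takes the value \eqref{eq:inv} at $T=\gamma$. Enlarge $S$ so that its zeros and poles other than $0$ and $\infty$, their non-zero differences and its leading coefficient are $S$-units. Then Lemma~\ref{lem:abc} shows that its order at every point $T\ne0,\infty$ is divisible by $e$. The same holds at $0$ and $\infty$, as $e\mid\deg g$. So this function is an $e$-th power in $\ov\Q(t)$.

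This says that the Kummer character of $g$, on the absolute Galois group of $\ov\Q(t)$, is invariant under conjugation by the absolute Galois group of $\Q(t)$. The latter is a semidirect product of the former and $\Gal(\ov\Q/\Q)$, with a section given by the action on Puiseux series. So the character extends to the absolute Galois group of $\Q(t)$. Hence every $g^{1/e}$, and therefore $X$, lies in the compositum of $\ov\Q$ and an abelian extension of $\Q(t)$. After our rescalings, $f(X)=(cT)^k$ for a constant $c$. Thus $f$ is exceptional, and the proof is complete.

\subsection{Proof of Corollary~\ref{cor:fibre}}

Suppose that \eqref{eq:set} is infinite. The first paragraph of Step 1 in Section~\ref{sec:class} uses only $(*)$, so it is valid under (ABC) or (a). It shows that a root of $f(X)=T^k$ generates a Galois extension of $\ov K(T)$. As $f$ is not a proper power, the curve $f(X)=T^k$ is irreducible, and this extension is its function field. But two of its points above $T=\beta^{1/k}$ have different ramification indices, which is impossible in a Galois extension.

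\end{document}
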